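\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ez}{\hat{\mathbf{z}}}

\begin{document}

\title{Complete vortex clustering by negative friction in dissipative quantum fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polariton experiments have shown that waves can feed energy to a gas of quantum vortices and start the formation of small clusters. Simulations find stronger order, but it is transient and comes with the loss of vortices. Here we identify a mechanism that carries clustering to completion at fixed vortex number. A lossy cavity mode, pumped on a ring in momentum space, exerts a friction on the vortices which we calculate at weak coupling. In a window of subsonic ring velocities this friction is negative, while every sound mode is damped. The ring is then a negative-temperature reservoir for the vortices alone. For the resulting point-vortex dynamics in a periodic box, we prove that every neutral configuration of $N$ vortices evolves, with probability one and without any annihilation, into two clusters of charge $\pm N/2$. The mean energy at the scale of the box comes within a fraction $O(N^{-2})$ of its largest possible value, which is $N$ times that of a random gas.
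\end{abstract}

\maketitle

Two-dimensional turbulence moves energy towards large scales, where it can accumulate in a flow as wide as the system~\cite{kraichnan}. For quantized vortices, the end point of this process is Onsager's negative-temperature state, in which vortices and antivortices form two giant clusters~\cite{onsager,billam}. Such states have been observed in atomic condensates~\cite{atoms}. The established route to them from a disordered gas is evaporative heating: pairs annihilate, and the survivors share the energy~\cite{simula}. Contact with a thermal cloud works against this process, because its friction separates vortices of equal sign and draws opposite ones together~\cite{kim,mehdi}.

In exciton-polariton fluids, Panico \textit{et al.}~\cite{panico} observed a different route. For about 40~ps, energy passed from waves to vortices at constant vortex number, and clusters three to four healing lengths wide appeared. The correlations then decayed. Later simulations explored the conditions for stronger clustering~\cite{comaron25,ferrini}. The most recent ones show that moderate particle loss can even enhance it, although the order remains transient and the vortex population is progressively depleted~\cite{comaron26}. Gain can make opposite vortices repel, but equal ones repel as well~\cite{gain}. These works leave open whether a wave field can order a whole vortex gas without destroying any of it.

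Here we show that it can. We derive the friction and noise exerted on vortices by an isotropic wave field, and we find a regime in which this field heats the vortices and damps the sound. We then prove that the resulting dynamics always ends in complete clustering. The first step is a leading-order perturbative calculation, and the second is a theorem about the point-vortex equations obtained from it.

Two earlier ideas are closely related. Chavanis introduced a model of Brownian vortices at negative temperature and anticipated its collapse into two clusters~\cite{chavanis}. We provide a physical reservoir for that model and a proof at finite $N$. Negative friction is also known for tracers in active baths~\cite{active}. The additional difficulty in a superfluid is to obtain it without making the sound unstable.

\paragraph*{System. -}
We set $\hbar=k_B=1$. A condensate $\psi$ with loss rate $\gamma$ interacts with a weakly populated mode $\psi_b$, such as another polariton branch, whose loss rate is $\Gamma\gg\gamma$:
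\begin{align}
i\partial_t\psi&=\Big[-\frac{\nabla^2}{2m}+g|\psi|^2+g_b|\psi_b|^2-\frac{i\gamma}{2}\Big]\psi,\label{eq:gp}\\
i\partial_t\psi_b&=\Big[-\frac{\nabla^2}{2m_b}+U-\frac{i\Gamma}{2}\Big]\psi_b+\mathcal{E}(\br,t).\label{eq:bath}
\end{align}
Here $U=g_b(|\psi|^2-n)$, and $n\propto e^{-\gamma t}$ is the background density. The sound speed is $c=\sqrt{gn/m}$ and the healing length is $\xi=1/(\sqrt2\,mc)$. For $g_b=0$, Eq.~\eqref{eq:gp} is the lossy mean-field equation of Refs.~\cite{panico,comaron26}.

The pump $\mathcal{E}$ drives each wavevector at its own resonance $E_k=k^2/2m_b$, with independent circular Gaussian amplitudes. It maintains an isotropic occupation $\nu(E_k)$ with density $n_b=\int_\bk\nu$, where $\int_\bk=\int d^2k/(2\pi)^2$. We call this population a \emph{ring} when $\nu$ is constant in a narrow band of width $\Delta$ around $E_b=m_bv^2/2$ and vanishes elsewhere.

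We work to leading order in $n_b/n$ and in the coupling $g_b$, for vortices separated by many healing lengths. The conditions are listed in the Methods.

\paragraph*{Friction on vortices and damping of sound. -}
A vortex scatters the reservoir through its density dip, $|\psi|^2=n[1-f(r/\xi)]$. If it moves slowly with velocity $\bV$, it feels a mean force $-2\pi n\alpha\bV$, which defines the mutual friction coefficient $\alpha$. For a ring we find (see Methods)
\begin{equation}
\alpha=\frac{\pi}{4}\,\frac{n_b}{n}\Big(\frac{g_b\,c}{g\,v}\Big)^2xA'(x),\qquad x=m_bv\xi .
\label{eq:alpha}
\end{equation}
The function $A$ depends only on the core profile:
\begin{equation}
\begin{aligned}
A(x)&=\frac2\pi\int_0^{\pi/2}h(2x\sin\varphi)\,d\varphi,\\
h(y)&=y^2\hat f(y)^2,
\end{aligned}
\label{eq:A}
\end{equation}
with $\hat f(y)=\int_0^\infty f(r)J_0(yr)\,r\,dr$.

For the exact Gross--Pitaevskii core, $A'(x)<0$ whenever $x$ exceeds a pure number $x_*$. The friction is then negative. For $x\gg1$,
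\begin{equation}
\alpha\simeq-\frac{\mathcal I}{2\sqrt2}\,\frac{n_b}{n}\,\frac{m}{m_b}\Big(\frac{g_b}{g}\Big)^2\Big(\frac cv\Big)^3,
\label{eq:asym}
\end{equation}
where $\mathcal I=\int_0^\infty h\,dy$. The sign has a simple origin. At high relative speed, the force exerted by a wave falls as the inverse square of that speed. Waves that overtake a vortex therefore push it harder than those that meet it head-on.

Sound responds differently. Let $\omega_q\geq cq$ be the Bogoliubov frequency, and write $\varepsilon_q=q^2/2m_b$ and $\tilde\omega=\omega_q-\bq\cdot\bk/m_b$. The reservoir adds to $\omega_q$ the imaginary part
\begin{equation}
\operatorname{Im}\omega=-\frac{ng_b^2q^2}{m\omega_q}\int_\bk\frac{\nu\,\varepsilon_q\Gamma\,\tilde\omega}{|(\tilde\omega+i\Gamma/2)^2-\varepsilon_q^2|^2}.
\label{eq:sound}
\end{equation}
If the whole ring is slower than sound, then $\tilde\omega>0$ and every mode with $q\neq0$ is damped. Negative friction thus coexists with damped sound in the window
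\begin{equation}
\sqrt2\,x_*\,\frac{m}{m_b}<\frac vc<1 .
\label{eq:window}
\end{equation}
This window is open for $m_b>\sqrt2\,x_*m$. The standard variational core gives $\sqrt2\,x_*\approx0.4$, so equal masses suffice within that approximation.

Intensity fluctuations of the reservoir also exert a random force. The ratio of noise to friction defines the temperature felt by the vortices,
\begin{equation}
T=2\nu E_b\,\frac{A(x)}{xA'(x)} .
\label{eq:T}
\end{equation}
It is negative throughout the window and tends to $-2\nu E_b$ for $x\gg1$. We measure it in units of the vortex interaction energy through $\theta=m|T|/(2\pi n)$. Since $n_b=m_b\nu\Delta/2\pi$, the intensity and bandwidth of the pump set $\alpha$ and $\theta$ independently. Both stay constant as the condensate decays if the pump is ramped with $n_b\propto n$, $\Delta\propto n$ and $v\propto c$.

These formulas suggest an interpretation of Ref.~\cite{panico}. There the waves were injected in the condensate branch itself, at an energy $\delta E\gg gn$. Such waves feel the Hartree--Fock potential, which corresponds to $g_b=2g$ and $m_b=m$. Equation~\eqref{eq:asym} then gives $\alpha\simeq-(\mathcal I/2)(n_b/n)(gn/\delta E)^{3/2}$, whose sign agrees with the observed transfer of energy. However, that ring is supersonic and amplifies sound as well. The comparison is only qualitative, because neither the waves nor the vortices were dilute in the experiment.

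\paragraph*{Temporal evolution and complete clustering. -}
We consider $N/2$ vortices and $N/2$ antivortices in a periodic square of side $L$. The mean flow is held at zero, as in the standard periodic point-vortex model~\cite{weiss,billam}. In units of $2\pi n/m$, the energy of charges $Q_j$ is
\begin{equation}
H=\sum_{j<l}Q_jQ_l\,G\Big(\frac{\br_j-\br_l}{L}\Big),
\end{equation}
where $-\nabla^2G=2\pi(\delta-1)$ on the unit torus. Balancing the Magnus force against the reservoir forces gives
\begin{equation}
\begin{aligned}
d\br_j={}&\big[\bu_j-\alpha\operatorname{sgn}(Q_j)\,\ez\times\bu_j\big]dt\\
&+\sqrt{2|\alpha|\theta/(m|Q_j|)}\;d\mathbf W_j .
\end{aligned}
\label{eq:sde}
\end{equation}
Here $\bu_j=-\ez\times\nabla_jH/(mQ_j)$ is the local superflow and the $\mathbf W_j$ are independent Wiener processes. For unit charges, Eq.~\eqref{eq:sde} has the form obtained by Mehdi \textit{et al.} for a thermal cloud~\cite{mehdi}, but now with $\alpha<0$.

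By It\^o's formula, the drift of $H$ at fixed vortex number is
\begin{equation}
|\alpha|\Big[m\sum_j|Q_j|\,|\bu_j|^2-\frac{2\pi\theta N}{mL^2}\Big].
\label{eq:power}
\end{equation}
This is the rate at which the waves supply incompressible energy. Without noise, the squared size of an isolated dipole grows at the rate $4|\alpha|/m$, and that of a same-sign pair shrinks at the same rate.

We treat two same-sign charges that meet as one cluster carrying their total charge, as is done for attracting Keller--Segel particles~\cite{ks}. Two facts support this rule. First, the internal velocities cancel when Eq.~\eqref{eq:sde} is averaged over a compact same-sign group, so its centre obeys the same equation with the total charge. Second, the separation of an isolated same-sign pair is a Bessel process of dimension $2-Q_jQ_l/\theta$. For $\theta<1/2$ this dimension is negative, and a collapsed pair does not reopen. We make no assumption about which collisions occur.

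\medskip
\noindent\textbf{Theorem.} \textit{Let $N\geq4$ be even, $\alpha<0$ and $\theta>0$. Start Eq.~\eqref{eq:sde}, with the merging rule above, from any neutral configuration of $N$ unit vortices at distinct points.}

\textit{(i) With probability one there are exactly $N-2$ collisions. Each involves just two clusters, and they have the same sign. The final clusters have charges $\pm N/2$ and never meet.}

\textit{(ii) The time $t_c$ of the last collision satisfies}
\begin{equation}
\langle t_c\rangle\leq S(N,\theta)\,\frac{mL^2}{|\alpha|},
\label{eq:time}
\end{equation}
\textit{where $S$ is finite and depends neither on $\alpha$ nor on the initial configuration.}

\textit{(iii) The law of the separation $\bd$ of the final clusters converges to the density proportional to $\exp[-N^2G(\bd/L)/4\theta]$.}
\medskip

The proof is given in the Supplementary Material. It does not assume ergodicity of the conservative vortex motion.

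The usual measure of clustering is the average $C$ of the product of the signs of each vortex and its nearest neighbour. The theorem gives $C=1$ for all $t>t_c$, with all $N$ vortices still present. This holds even if the initial state is a dipole gas with $C=-1$.

\paragraph*{Energy spectrum. -}
At wavelengths larger than the clusters, the incompressible kinetic energy in the Fourier mode $\bk$ is
\begin{equation}
E^{\rm inc}_\bk=\frac{2\pi^2n}{mL^2}\,\frac{|\rho_\bk|^2}{k^2},\qquad
\rho_\bk=\sum_jQ_je^{-i\bk\cdot\br_j}.
\end{equation}
Uniformly random positions give $\langle|\rho_\bk|^2\rangle=N$, and no configuration can exceed $|\rho_\bk|^2=N^2$. For the four lowest modes, $k=2\pi/L$, we prove that
\begin{equation}
\lim_{t\to\infty}\langle|\rho_\bk|^2\rangle\geq\max\Big\{\frac{N^2}{2},\;N^2-32\pi\theta\Big\}.
\label{eq:spec}
\end{equation}
Thus the two clusters also move apart, until the flow at the scale of the box is nearly the strongest that $N$ vortices can produce. This large-scale state is the one expected at the end of an inverse cascade. The reservoir supplies energy at all vortex scales, however, and we do not derive an inertial $k^{-5/3}$ range.

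\medskip
In conclusion, a subsonic ring of waves gives vortices a negative friction and a negative temperature while it damps sound. Within the point-vortex description, it extends the onset observed in Ref.~\cite{panico} to complete clustering, from every initial state and with no loss of vortices.

The scheme requires an additional pump and a long-lived condensate. By Eq.~\eqref{eq:time}, the probability that clustering is unfinished after one lifetime is at most $S\gamma mL^2/|\alpha|$, but our proof gives no numerical value for $S$. A rough guide is the linear growth time of large-scale vorticity, $mL^2/(2\pi|\alpha|N)$. For $|\alpha|=10^{-2}$, $N=80$, $L=220~\mu$m and the mass of Ref.~\cite{panico}, this time is about 3~ns. It lies within the range of lifetimes simulated in Ref.~\cite{comaron26}, and well above the 100~ps of the experiment.

\paragraph*{Methods. -}
\subparagraph*{Response of the reservoir:}
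Consider a potential $U_\bq e^{i(\bq\cdot\br-\omega t)}+{\rm c.c.}$ in Eq.~\eqref{eq:bath}, and set $\tilde\omega=\omega-\bq\cdot\bv$ with $\bv=\bk/m_b$. A pumped wave acquires sidebands at $\bk\pm\bq$, with relative amplitudes
\[
\frac{U_\bq}{\tilde\omega-\varepsilon_q+i\Gamma/2},\qquad
\frac{U_\bq^*}{-\tilde\omega-\varepsilon_q+i\Gamma/2}.
\]
Their interference with the pumped wave gives the mean density response $\chi U_\bq$, where
\begin{equation}
\chi(\bq,\omega)=\int_\bk\Big[\frac{\nu}{\tilde\omega-\varepsilon_q+\frac{i\Gamma}{2}}-\frac{\nu}{\tilde\omega+\varepsilon_q+\frac{i\Gamma}{2}}\Big].
\label{eq:chi}
\end{equation}
Hence $\operatorname{Im}\chi=-\int_\bk\nu\,\tilde\omega\,R_q(\tilde\omega)$, with the positive even function
\[
R_q(\tilde\omega)=\frac{2\varepsilon_q\Gamma}{|(\tilde\omega+i\Gamma/2)^2-\varepsilon_q^2|^2}.
\]

In the linearized Eq.~\eqref{eq:gp}, this response replaces $g$ by $g+g_b^2\chi$. The dispersion relation becomes $\omega^2=\omega_q^2+ng_b^2q^2\chi/m$, whose first-order solution is Eq.~\eqref{eq:sound}.

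For comparison, let $\Gamma\to0$ and $0<\omega<qv-\varepsilon_q$. The angular integral in Eq.~\eqref{eq:chi} gives
\[
\frac{\operatorname{Im}\chi}{n_b}=\frac{1}{\sqrt{q^2v^2-(\omega+\varepsilon_q)^2}}-\frac{1}{\sqrt{q^2v^2-(\omega-\varepsilon_q)^2}},
\]
which is positive. A ring with $v>c$ therefore amplifies long-wavelength sound.

\subparagraph*{Friction:}
The potential of one vortex has the Fourier transform
\[
U_q=-2\pi g_bn\xi^2\hat f(q\xi)=-\frac{\pi g_b}{mg}\hat f(q\xi).
\]
The force on the vortex is minus the gradient of the coupling energy with respect to its position, $\mathbf F=\int|\psi_b|^2\nabla U\,d^2r$. For uniform motion, its mean is
\begin{equation}
\begin{aligned}
\langle\mathbf F\rangle&=\int_\bq\bq\,U_q^2\operatorname{Im}\chi(\bq,\bq\cdot\bV)\\
&=-\int_\bk\nu\,P(w)\frac{\bw}{w^2},\qquad\bw=\bV-\bv,
\end{aligned}
\label{eq:force}
\end{equation}
where $P(w)=\int_\bq U_q^2(\bq\cdot\bw)^2R_q(\bq\cdot\bw)\geq0$.

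We expand to first order in $\bV$. By isotropy, the Jacobian of $P(w)\bw/w^2$ averages to half its trace times the identity. In two dimensions this trace is $P'(w)/w$. Thus $\langle\mathbf F\rangle=-D\bV$, with
\begin{equation}
D=\frac12\int_\bk\nu\,\frac{P'(v)}{v}=\frac{m_b^2}{4\pi}\int_0^\infty\nu\,\frac{dP}{dE}\,dE .
\label{eq:D}
\end{equation}
Since $P(0)=0$, integration by parts gives $D\geq0$ whenever $\nu$ decreases with energy. An inverted population is therefore necessary for negative friction.

For $\Gamma\to0$, $\tilde\omega^2R_q$ tends to $\pi\varepsilon_q[\delta(\tilde\omega-\varepsilon_q)+\delta(\tilde\omega+\varepsilon_q)]$. The delta functions select elastic scattering through an angle $\vartheta$, with $q=2m_bv\sin(\vartheta/2)$. This gives
\begin{equation}
P(v)=\frac12\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,q^2U_q^2=\Big(\frac{\pi g_bc}{g}\Big)^2A(m_bv\xi).
\label{eq:P}
\end{equation}
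Equations~\eqref{eq:D} and \eqref{eq:P}, with $\alpha=D/(2\pi n)$, yield Eq.~\eqref{eq:alpha}.

\subparagraph*{Core profile:}
The exact $f$ is smooth, decays as $r^{-2}$, and has integrable derivatives. Therefore $h$ and $yh'$ vanish at the origin and decay faster than any power. We write
\[
A(x)=\frac2\pi\int_0^{2x}\frac{h(y)\,dy}{\sqrt{4x^2-y^2}} .
\]
By Eq.~\eqref{eq:A}, $xA'(x)$ is the same integral with $yh'$ in place of $h$. Since $\int yh'dy=-\mathcal I$, we obtain $A\simeq\mathcal I/(\pi x)$ and $xA'\simeq-\mathcal I/(\pi x)$ at large $x$. This establishes the existence of $x_*$ and Eq.~\eqref{eq:asym}.

To estimate $x_*$ we use Fetter's profile $f=2/(2+r^2)$~\cite{pethick}, for which $\hat f=2K_0(\sqrt2y)$ and $\mathcal I=\sqrt2\pi^2/32$. Put $z=\sqrt2x$. Graf's formula $K_0(2z\sin\frac\vartheta2)=\sum_lI_l(z)K_l(z)e^{il\vartheta}$ and Parseval's identity give
\[
A=4z^2\sum_{l\geq0}\big[I_l(z)K_l(z)-I_{l+1}(z)K_{l+1}(z)\big]^2 .
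\]
Tabulated Bessel functions give $A\approx0.34$, $0.36$, $0.35$, $0.31$ and $0.23$ at $z=0.3$, $0.4$, $0.5$, $0.7$ and $1$. The maximum lies near $z=0.4$.

\subparagraph*{Noise and equation of motion:}
At lowest order, the fluctuating force $\delta\mathbf F$ is found by inserting the unperturbed Gaussian field in $\mathbf F$. With $\bq=\bk-\bk'$, Wick's theorem gives
\begin{align*}
\int dt\,&\langle\delta F_x(t)\,\delta F_x(0)\rangle\\
&=\int_\bk\int_{\bk'}\nu\nu'q_x^2U_q^2\,2\pi\delta(E_k-E_{k'})\\
&=m_b\int_\bk\nu^2P .
\end{align*}
Equating this to $2DT$, we find
\begin{equation}
T=\frac{\int\nu^2P\,dE}{\int\nu\,(dP/dE)\,dE}.
\end{equation}
For a ring this is Eq.~\eqref{eq:T}. As a check, the Rayleigh--Jeans spectrum $\nu=T_0/(E+{\rm const})$ gives $T=T_0$.

For a unit vortex, the Magnus balance~\cite{sonin} reads
\[
2\pi nQ_j\,\ez\times(\bV_j-\bu_j)-D\bV_j+\delta\mathbf F_j=0 .
\]
Its solution is Eq.~\eqref{eq:sde}, up to a rescaling of time by $1+\alpha^2$. The friction term carries a coarse-grained charge current $-\alpha(N/L^2)\,\ez\times\bu$. Taking its divergence gives the growth rate $2\pi|\alpha|N/(mL^2)$ used in the estimate above.

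\subparagraph*{Range of validity:}
Let $\ell$ be the distance between vortices. We assume the following.

(a) The coupling is weak: $n_b\ll n$, $|g_b|n_b\ll gn$ and $m_b|g_b|/(mg)\ll\max(1,x)$.

(b) The reservoir is linear and classical: its own blueshift is much smaller than $\Gamma$, and $\nu\gg1$.

(c) The lengths satisfy $\xi\ll v/\Gamma\ll\ell$. Scattering is then nearly elastic, and a scattered wave decays before it reaches another vortex. Noise correlations between vortices contain an additional factor $e^{i\bq\cdot(\br_j-\br_l)}$ and vanish for $\ell\gg\xi$.

(d) The evolution is slow: $V\ll v$, $V/\xi\ll\Delta\ll E_b$ and $\gamma\ll gn$. The drag is then linear, the noise is effectively white, and the cores follow the density adiabatically.

These conditions are compatible with Eq.~\eqref{eq:window} and with $\theta<1/2$. For a classical field, one can fix the dimensionless reservoir parameters, with $n_b/n$ small, and then take $\ell/\xi$ large.

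Treating clusters as points is a further idealization, because we do not resolve their internal dynamics. Equation~\eqref{eq:force} gives $\bV\cdot\langle\mathbf F\rangle<0$ for $V>v$, so the reservoir cannot drive their rotation beyond the subsonic speed $v$. A real cluster therefore has a radius at least of order $|Q|/(mv)$, and the idealization requires $N\ll mvL$.

\section*{Supplementary Material}

\paragraph*{Setting. -}
We prove the theorem and Eq.~\eqref{eq:spec}. We measure lengths in units of $L$ and use the time $s=|\alpha|t/(mL^2)$. Between collisions there are $M$ clusters, with $\sum Q_j=0$ and $\sum|Q_j|=N$. Their configuration $X_s$ lies in the set $\Omega\subset\mathbb T^{2M}$ of distinct positions. This set is connected, because its complement has codimension two. Write $\mu_j=1/|Q_j|$. The generator is
\begin{equation}
\begin{aligned}
\mathcal L&=\sum_j\big(\mathbf b_j\cdot\nabla_j+\theta\mu_j\nabla_j^2\big),\\
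\mathbf b_j&=|\alpha|^{-1}\bu_j+\mu_j\nabla_jH,
\end{aligned}
\tag{S1}
\end{equation}
where now $\bu_j=-\ez\times\nabla_jH/Q_j$. On $\Omega$, neutrality gives $\nabla_j^2H=2\pi Q_j\sum_{l\neq j}Q_l=-2\pi Q_j^2$. Consequently,
\begin{equation}
\nabla\cdot\bu=0,\quad\bu\cdot\nabla H=0,\quad\nabla\cdot\mathbf b=-2\pi N.
\tag{S2}
\end{equation}

Exhaust $\Omega$ by smooth, relatively compact open sets, and let $\zeta$ be the limit of their exit times. Let $p_s$ be the density of $X_s$ on the event $s<\zeta$. By ellipticity, it exists for every $s>0$ and every starting point. All parabolic estimates below are made on the exhausting sets, with Dirichlet conditions. Their constants do not depend on the set, so they pass to $\Omega$ by monotone convergence.

\paragraph*{Only same-sign pairs collide. -}
We combine a density bound with logarithmic test functions, a strategy used to exclude collisions in other vortex models~\cite{fgp}.

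First take $X_0$ uniformly distributed. By (S2) and the maximum principle, $p_s\leq e^{2\pi Ns}$. Let $\Phi$ be smooth on $\Omega$, with $\mathcal L\Phi$ and $|\nabla\Phi|^2$ integrable. The density bound implies that, for every finite $s$,
\[
\Big\langle\int_0^{\min(s,\zeta)}\big(|\mathcal L\Phi|+|\nabla\Phi|^2\big)(X_{s'})\,ds'\Big\rangle<\infty .
\]
By It\^o's formula, $\Phi(X_s)$ then has a finite limit as $s\uparrow\zeta$, almost surely on the event $\zeta<\infty$.

The drift $\mathbf b$ has only $1/r$ singularities, so it belongs to $L^a$ for every $a<2$. We may therefore take $\Phi$ to be the sine or cosine of $2\pi$ times any coordinate. It follows that $X_s$ converges as $s\uparrow\zeta<\infty$. By the definition of $\zeta$, at least one pair coincides in the limit.

Next choose two different pairs, which may share one cluster. Their separation vectors are independent coordinates on $\mathbb T^4$. Let $\varrho^2$ be the sum of $\sin^2\pi d_i$ over their four components $d_i$, and take $\Phi=\ln\varrho$. Then $|\nabla\Phi|=O(\varrho^{-1})$, and the second derivatives are $O(\varrho^{-2})$. In four dimensions $\varrho^{-1}\in L^a$ for $a<4$. H\"older's inequality, with exponents $3/2$ and $3$, shows that $\mathbf b\cdot\nabla\Phi$ is integrable. Hence $\ln\varrho$ has a finite limit, and exactly one pair coincides at time $\zeta$.

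Finally, fix a pair $j,l$ with opposite signs and separation $\bd$. Take $\Phi$ smooth on $\Omega$ and equal to $\ln|\bd|$ for $|\bd|<1/4$. The singular part of $\bu_j-\bu_l$ is perpendicular to $\bd$, and $\ln|\bd|$ is harmonic. When this pair alone is close,
\[
\mathcal L\Phi=\frac{|Q_j|+|Q_l|}{|\bd|^2}+O(|\bd|^{-1}).
\]
If the pair collided, the drift of $\Phi(X_s)$ would be positive near $\zeta$, while $\Phi(X_s)\to-\infty$. The martingale part would then tend to $-\infty$. This has probability zero, because a continuous local martingale is a time-changed Brownian motion.

We have shown that, for almost every starting point, a finite $\zeta$ is almost surely a collision of one same-sign pair. For an arbitrary starting point, apply the Markov property at a time $s>0$, when the surviving process has a density. Letting $s\downarrow0$ extends the conclusion to every starting point. In particular, $\zeta=\infty$ when $M=2$.

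\paragraph*{A collision must occur. -}
Let $M\geq3$, so that some pair has equal signs. We bound $\zeta$ in three steps, none of which depends on $\alpha$.

\textit{Step 1: the density cannot concentrate.} The Fokker--Planck equation and (S2) give
\[
\frac{d}{ds}\|p_s\|_2^2\leq-\frac{2\theta}{N}\|\nabla p_s\|_2^2+2\pi N\|p_s\|_2^2 .
\]
Nash's inequality~\cite{nash} on $\mathbb T^{2M}$ states that
\[
\|p\|_2^{2+2/M}\leq C_M\big(\|\nabla p\|_2^2+\|p\|_2^2\big)\|p\|_1^{2/M}.
\]
Since $\|p_s\|_1\leq1$, the quantity $Y=\|p_s\|_2^2$ obeys $Y'\leq-c_1Y^{1+1/M}+c_2Y$, with positive constants depending only on $N$ and $\theta$. Equivalently, $Z=Y^{-1/M}$ obeys $MZ'\geq c_1-c_2Z$. Whatever the initial value, it follows that
\begin{equation}
\|p_s\|_2\leq B(N,\theta)\qquad\text{for all }s\geq1 .
\tag{S3}
\end{equation}

\textit{Step 2: a spectral gap.} For $F\in C_c^\infty(\Omega)$, define
\[
\mathcal D(F)=\theta\sum_j\mu_j\int|\nabla_jF|^2e^{H/\theta}.
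\]
We claim that there is $\lambda>0$ such that
\begin{equation}
\mathcal D(F)\geq\lambda\int F^2e^{H/\theta}.
\tag{S4}
\end{equation}
Put $\Psi=Fe^{H/2\theta}$. Integration by parts, with $\sum_j\mu_j\nabla_j^2H=-2\pi N$, gives
\begin{equation}
\begin{aligned}
\mathcal D(F)={}&\sum_j\mu_j\int\Big(\theta|\nabla_j\Psi|^2+\frac{|\nabla_jH|^2}{4\theta}\Psi^2\Big)\\
&-\pi N\int\Psi^2 .
\end{aligned}
\tag{S5}
\end{equation}

Suppose that (S4) fails. Then there is a sequence with $\|\Psi_i\|_2=1$ and $\mathcal D(F_i)\to0$. By (S5), it is bounded in the Sobolev space $W^{1,2}(\mathbb T^{2M})$. By Rellich's theorem, a subsequence converges in $L^2$ and almost everywhere to some $\Psi$ with $\|\Psi\|_2=1$. Moreover, $\nabla F_i\to0$ locally in $L^2$ on the connected set $\Omega$. Thus $\Psi$ is a nonzero multiple of $e^{H/2\theta}$.

Fatou's lemma and (S5) now imply that $\int|\nabla H|^2e^{H/\theta}$ is finite. But near a collision of one same-sign pair, $|\nabla H|^2$ diverges as $|\bd|^{-2}$ and $e^{H/\theta}$ diverges too. The integral is therefore infinite, and this contradiction proves (S4).

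Let $\mathcal P_s$ be the semigroup of the process killed at $\zeta$. By (S2), $\bu\cdot\nabla$ is antisymmetric in $L^2(e^{H/\theta})$. The time derivative of $\int(\mathcal P_sF)^2e^{H/\theta}$ is thus $-2\mathcal D(\mathcal P_sF)$, and (S4) gives
\begin{equation}
\|\mathcal P_sF\|_{L^2(e^{H/\theta})}\leq e^{-\lambda s}\|F\|_{L^2(e^{H/\theta})}.
\tag{S6}
\end{equation}

\textit{Step 3: the survival probability.} Let $\mathcal K\subset\Omega$ be compact, and let $H_{\mathcal K}$ be the difference between the maximum and minimum of $H$ on it. A path that survives until time $1+s$ either lies outside $\mathcal K$ at one of the times $1$ and $1+s$, or lies in $\mathcal K$ at both. The second event has probability $\int_{\mathcal K}p_1\,\mathcal P_s1_{\mathcal K}$. The Cauchy--Schwarz inequality, (S3) and (S6) give
\[
\Pr(\zeta>1+s)\leq2B\,|\Omega\setminus\mathcal K|^{1/2}+B\,e^{H_{\mathcal K}/2\theta-\lambda s}.
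\]
Choose $\mathcal K$ so that the first term is at most $1/4$, and then $s$ so that the second is at most $1/4$. With $s_0=1+s$, we have $\Pr(\zeta>s_0)\leq1/2$ for every starting point and every $\alpha<0$. The Markov property gives $\Pr(\zeta>is_0)\leq2^{-i}$, so $\langle\zeta\rangle\leq2s_0$.

Each stage with $M\geq3$ therefore ends in one same-sign merger, after which the $M-1$ clusters are again at distinct points. There are finitely many possible lists of charges, so one value of $s_0$ serves for all stages. After $N-2$ mergers, one cluster of each sign remains. This proves (i) and (ii), with $S=2(N-2)s_0$.

\paragraph*{Final state and box-scale energy. -}
For two clusters of charge $\pm N/2$ we have $\bu_1=\bu_2$, so the conservative motion drops out of their separation $\bd=(x,y)$. Its generator is
\[
\frac{4\theta}{N}\big(\nabla^2-\kappa\nabla G\cdot\nabla\big),\qquad\kappa=\frac{N^2}{4\theta}.
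\]
This nondegenerate diffusion never leaves the connected set $\mathbb T^2\setminus\{0\}$. It is reversible for the integrable density $e^{-\kappa G}$. Its transition densities are positive, so Doob's theorem gives convergence in total variation to the normalized invariant density. This proves (iii).

Summing over rows of periodic images gives $-\partial_xG=\Lambda\sin\phi$, where $\phi=2\pi x$ and
\[
\Lambda=\sum_{l\in\mathbb Z}\frac{\pi}{\cosh2\pi(y-l)-\cos\phi}.
\]
All terms are positive. The two nearest rows have $|y-l|\leq1/2$ and $|y-l|\leq1$, so
\[
\Lambda\geq\frac{\pi}{\cosh\pi+1}+\frac{\pi}{\cosh2\pi+1}>\frac14 .
\]
In the stationary state, integration by parts gives, for every smooth periodic $\Phi$,
\[
\langle\partial_x\Phi\rangle=-\kappa\langle\Phi\,\Lambda\sin\phi\rangle .
\]
The choice $\Phi=\sin\phi$ yields $\langle\cos\phi\rangle\leq0$ and $\langle\sin^2\phi\rangle\leq8\pi/\kappa$. The choice $\Phi=(1+\cos\phi)\sin\phi$ yields $\langle\cos\phi+\cos2\phi\rangle\leq0$. Hence
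\[
\langle1+\cos\phi\rangle\leq2\langle\sin^2\phi\rangle\leq16\pi/\kappa .
\]
For $\bk=(\pm2\pi,0)$ we have $|\rho_\bk|^2=N^2-\tfrac12N^2(1+\cos\phi)$. The two bounds on $\langle\cos\phi\rangle$ give Eq.~\eqref{eq:spec}, and the other two modes follow by exchanging $x$ and $y$. $\square$

\begin{thebibliography}{99}
\bibitem{kraichnan} R. H. Kraichnan, Phys. Fluids \textbf{10}, 1417 (1967).
\bibitem{onsager} L. Onsager, Nuovo Cimento Suppl. \textbf{6}, 279 (1949).
\bibitem{billam} T. P. Billam, M. T. Reeves, B. P. Anderson, and A. S. Bradley, Phys. Rev. Lett. \textbf{112}, 145301 (2014); T. P. Billam, M. T. Reeves, and A. S. Bradley, Phys. Rev. A \textbf{91}, 023615 (2015).
\bibitem{atoms} G. Gauthier \textit{et al.}, Science \textbf{364}, 1264 (2019); S. P. Johnstone \textit{et al.}, Science \textbf{364}, 1267 (2019).
\bibitem{simula} T. Simula, M. J. Davis, and K. Helmerson, Phys. Rev. Lett. \textbf{113}, 165302 (2014).
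\bibitem{kim} J. H. Kim, W. J. Kwon, and Y. Shin, \textit{Role of thermal friction in relaxation of turbulent Bose-Einstein condensates}, arXiv:1607.00092.
\bibitem{mehdi} Z. Mehdi, J. J. Hope, S. S. Szigeti, and A. S. Bradley, \textit{Mutual friction and diffusion of two-dimensional quantum vortices}, arXiv:2205.04065.
\bibitem{panico} R. Panico \textit{et al.}, Nat. Photonics \textbf{17}, 451 (2023); arXiv:2205.02925.
\bibitem{comaron25} P. Comaron, R. Panico, D. Ballarini, and M. Matuszewski, Phys. Rev. Res. \textbf{7}, L022006 (2025).
\bibitem{ferrini} R. Ferrini and S. V. Koniakhin, Phys. Rev. B \textbf{112}, 205305 (2025).
\bibitem{comaron26} P. Comaron, M. Matuszewski, D. Sanvitto, D. Ballarini, and A. S. Lanotte, \textit{Dissipation-enhanced vortex clustering in a compressible quantum fluid}, arXiv:2607.29475.
\bibitem{gain} G. Wachtel, L. M. Sieberer, S. Diehl, and E. Altman, Phys. Rev. B \textbf{94}, 104520 (2016); V. N. Gladilin and M. Wouters, New J. Phys. \textbf{19}, 105005 (2017); J. Phys. A \textbf{52}, 395303 (2019).
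\bibitem{chavanis} P.-H. Chavanis, \textit{Two-dimensional Brownian vortices}, arXiv:0802.0842.
\bibitem{active} O. Granek, Y. Kafri, and J. Tailleur, arXiv:2108.11970; J.-H. Pei and C. Maes, arXiv:2407.09989; C.-U. Woo, J. Choi, and H. Rieger, arXiv:2609.17047.
\bibitem{weiss} J. B. Weiss and J. C. McWilliams, Phys. Fluids A \textbf{3}, 835 (1991).
\bibitem{ks} I. Fatkullin, Nonlinearity \textbf{26}, 81 (2013); see also N. Fournier and B. Jourdain, Ann. Appl. Probab. \textbf{27}, 2807 (2017).
\bibitem{pethick} C. J. Pethick and H. Smith, \textit{Bose--Einstein Condensation in Dilute Gases}, 2nd ed. (Cambridge University Press, 2008), Chap.~9.
\bibitem{sonin} E. B. Sonin, Phys. Rev. B \textbf{55}, 485 (1997).
\bibitem{fgp} F. Flandoli, M. Gubinelli, and E. Priola, Stochastic Process. Appl. \textbf{121}, 1445 (2011).
\bibitem{nash} J. Nash, Amer. J. Math. \textbf{80}, 931 (1958).
\end{thebibliography}

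\end{document}
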